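\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\idealI}{\mathfrak{I}}
\newcommand{\idealT}{\mathfrak{T}}
\newcommand{\idealJ}{\mathfrak{J}}
\newcommand{\idealM}{\mathfrak{M}}
\newcommand{\idealP}{\mathfrak{P}}

\begin{document}
\title{Siphons and prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Shiu and Sturmfels recovers the minimal siphons of a
chemical reaction network from the minimal primes of one of three
ideals, depending on the connectivity of the network. We prove all three
cases by a single argument, which consists of one polynomial identity
and one substitution. It uses no varieties, no radicals, and no
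structure theory of monomial ideals. The same argument determines
exactly for which networks each ideal gives the right answer.

\vskip 0.3cm

\noindent \textbf{Keywords:} reaction network, siphon, trap,
minimal prime, binomial ideal
\end{abstract}

\section{Introduction}

In a biochemical system, certain groups of species cannot be replenished
once all of their members have run out. Such a group is known as a
``siphon.'' Angeli {\em et al.}~\cite{ADS} brought this notion from the
theory of Petri nets to the question of which species can die out.
Shiu and Sturmfels \cite[Theorem~3.1]{SS} then showed that the minimal
siphons can be found by decomposing an ideal; see \cite[\S 3]{FS} for a
recent survey. The aim of this note is a simpler proof of their theorem.

The theorem concerns three ideals $\idealT_G$, $\idealJ_G$, and
$\idealM_G$ of a network $G$. The original proof, which is the only one
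we know in the literature, has a separate argument for each. For
$\idealT_G$ it passes from minimal primes to points of a complex
variety, from these to $0$-$1$ vectors, and from these to siphons. For
$\idealJ_G$ it compares two radicals. For $\idealM_G$ it invokes the
description of the associated primes of a monomial ideal.

Our proof considers all primes containing the ideal, and it exploits the
inclusions $\idealT_G \subseteq \idealJ_G \subseteq \idealM_G$.
One identity shows that the variables in any prime containing
$\idealT_G$ form a siphon, and this settles one direction for the three
ideals at once. In the other direction, a siphon gives a substitution
whose kernel is a prime containing the ideal. Section~\ref{sec:setup}
fixes the definitions. In Section~\ref{sec:main} we prove the theorem
(Theorem~\ref{thm:main}) and sharpen its connectivity hypotheses to
necessary and sufficient conditions (Proposition~\ref{prop:sharp}).
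Section~\ref{sec:examples} examines the hypotheses, and the steps that
we avoid, on small networks.

The substitution is evaluation at the $0$-$1$ vector used in \cite{SS},
and we take it from there. Boolean descriptions of siphons are older
\cite{KM, MB}; see also \cite{NFMS}. Sorting the primes of a binomial
ideal by the variables they contain is the idea behind the cellular
decompositions of Eisenbud and Sturmfels \cite{ES}. The observation that
the direction of the reactions is immaterial when all components are
strongly connected underlies the treatment of $\idealJ_G$ in \cite{SS},
and it was also used by Gopalkrishnan \cite{Gop}.

We close the Introduction by running both halves of the argument on a
familiar network.

\begin{example} \label{ex:MM}
In the Michaelis--Menten mechanism, an enzyme $E$ turns a substrate $S$
into a product $P$ by way of an intermediate $X$:
\[ SE ~\leftrightarrows~ X ~\rightarrow~ PE~. \]
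The minimal siphons are $\{S,X\}$ and $\{E,X\}$, and
\[ \idealT_G ~=~ \bigl\langle\, SE(X-SE),~ X(SE-X),~ X(PE-X) \,\bigr\rangle~. \]
A prime that contains $X$ and the first generator also contains $(SE)^2$,
so it contains $S$ or $E$. This is the siphon condition for the reaction
$SE \rightarrow X$. Conversely, the siphon $\{S,X\}$ gives the
substitution $S=X=0$, $E=P=1$, which kills $\idealT_G$. Inside its kernel
$\langle S,\,X,\,E-1,\,P-1 \rangle$ lies the minimal prime
$\langle S,X \rangle$. \qed
\end{example}

\section{Networks, siphons, and prime ideals} \label{sec:setup}

Fix variables $c_1,\ldots,c_s$, called {\em species}, and write
$[s]=\{1,\ldots,s\}$. A {\em chemical reaction network} is a finite
directed graph $G$ whose vertices carry monomials in the species. These
monomials are the {\em complexes}, and the edges $m \rightarrow m'$ are
the {\em reactions}. The complex $1$ is allowed. We say that a set
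$Z \subseteq [s]$ {\em meets} a monomial $m$ if $c_i$ divides $m$ for
some $i \in Z$. A {\em siphon} is a non-empty set $Z \subseteq [s]$ such
that, for each reaction $m \rightarrow m'$,
\[ Z \text{ meets } m' \quad \Longrightarrow \quad Z \text{ meets } m~. \]
It is {\em minimal} if it contains no other siphon.

As is customary, each species is assumed to occur in some complex. This
convention is tacit in \cite{SS}. We use it only for case (iii) of
Theorem~\ref{thm:main}, which is false without it
(Example~\ref{ex:unused}).

As in \cite{SS}, ideals are taken in
$R = \Q[c_1,\ldots,c_s]/\langle c_1 c_2 \cdots c_s \rangle$.
For a prime ideal $\idealP$ of $R$ we set
\[ Z(\idealP) ~:=~ \{\, i \in [s] ~:~ c_i \in \idealP \,\}~. \]
A product lies in a prime exactly when one of its factors does. So, for
every monomial $m$,
\begin{equation} \label{eq:prime}
m \in \idealP \quad \Longleftrightarrow \quad Z(\idealP) \text{ meets } m~.
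\end{equation}
A {\em minimal prime} of an ideal $\idealI$ is an inclusion-minimal member
of the set of primes containing $\idealI$. We need only one fact from
commutative algebra, and it is standard in any commutative ring.

\begin{lem} \label{lem:min}
Every prime containing $\idealI$ contains a minimal prime of $\idealI$.
\end{lem}

\begin{proof}
The intersection of a non-empty chain of primes is prime. Hence Zorn's
lemma applies to the primes between $\idealI$ and the given one.
\end{proof}

\section{Three ideals and one argument} \label{sec:main}

The ideals that Shiu and Sturmfels attach to a network $G$ are
\begin{align*}
\idealT_G ~&=~ \bigl\langle\, m\,(m'-m) ~:~ m \rightarrow m' \text{ is a reaction} \,\bigr\rangle~, \\
\idealJ_G ~&=~ \bigl\langle\, m'-m ~:~ m \rightarrow m' \text{ is a reaction} \,\bigr\rangle~, \\
\idealM_G ~&=~ \bigl\langle\, m ~:~ m \text{ is a complex} \,\bigr\rangle~.
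\end{align*}
The generators show that
$\idealT_G \subseteq \idealJ_G \subseteq \idealM_G$.

\begin{thm}[Shiu and Sturmfels] \label{thm:main}
Let $G$ be a chemical reaction network, and suppose that one of the
following holds:
\begin{enumerate}
\item[(i)] $\idealI = \idealT_G$;
\item[(ii)] $\idealI = \idealJ_G$, and all connected components of $G$
are strongly connected;
\item[(iii)] $\idealI = \idealM_G$, and $G$ is strongly connected.
\end{enumerate}
Then a set is a minimal siphon of $G$ if and only if it is
inclusion-minimal in the family
$\,\mathcal{F} = \{\, Z(\idealP) : \idealP \text{ is a minimal prime of } \idealI \,\}$.
\end{thm}

\begin{proof}
(a) {\em Every member of $\mathcal{F}$ is a siphon.}
Let $\idealP$ be any prime containing $\idealI$, and hence $\idealT_G$.
Since $c_1 \cdots c_s = 0$ lies in $\idealP$, the set $Z(\idealP)$ is
non-empty. If $m \rightarrow m'$ is a reaction and $m' \in \idealP$, then
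\[ m^2 ~=~ m\,m' \,-\, m\,(m'-m) ~\in~ \idealP~, \]
so $m \in \idealP$. By (\ref{eq:prime}), this says that $Z(\idealP)$ is a
siphon.

\smallskip

(b) {\em Every siphon $Z$ contains a member of $\mathcal{F}$.}
Let $e : R \rightarrow \Q$ be the homomorphism with $e(c_i)=0$ for
$i \in Z$ and $e(c_i)=1$ for $i \notin Z$. It is well defined because $Z$
is non-empty. It sends a monomial to $0$ if $Z$ meets that monomial, and
to $1$ otherwise. Thus the siphon condition reads
\[ e(m) ~\leq~ e(m') \qquad \text{for each reaction } m \rightarrow m'~. \]
In case (i), either $e(m)=0$ or $e(m)=e(m')=1$, so $e$ kills $m(m'-m)$.
In case (ii), a directed path leads from $m'$ back to $m$, so $e(m)=e(m')$.
In case (iii), directed paths join any two complexes in both directions,
so $e$ is constant on the complexes, and the constant is $0$ because $Z$
meets one of them. In each case the prime $\ker e$ contains $\idealI$.
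By Lemma~\ref{lem:min} it contains a minimal prime $\idealP$ of $\idealI$,
and $Z(\idealP) \subseteq Z(\ker e) = Z$.

\smallskip

A minimal siphon contains a member of $\mathcal{F}$ by (b). By (a), it
equals that member and is minimal in $\mathcal{F}$. Conversely, a minimal
member of $\mathcal{F}$ is a siphon by (a), and it contains no smaller
siphon by (b).
\end{proof}

Connectivity served only to show that $e$ kills $\idealI$, so the proof
also reveals the exact hypotheses. A {\em trap} of $G$ is a siphon of the
network obtained by reversing all reactions.

\begin{prop} \label{prop:sharp}
Let $G$ be any network. The conclusion of Theorem~\ref{thm:main} holds
for $\idealI = \idealJ_G$ if and only if every minimal siphon is a trap.
It holds for $\idealI = \idealM_G$ if and only if every minimal siphon
meets every complex.
\end{prop}

\begin{proof}
Step (a) is valid for all $G$. Step (b) need only be checked for minimal
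siphons $Z$, since every siphon contains one. If $Z$ is also a trap, then
$e(m)=e(m')$ for each reaction, so $e$ kills $\idealJ_G$. If $Z$ meets
every complex, then $e$ kills $\idealM_G$. This proves sufficiency.

If the conclusion holds, then each minimal siphon equals $Z(\idealP)$ for
a prime $\idealP \supseteq \idealI$. A prime containing $\idealJ_G$
contains both sides of a reaction or neither, and a prime containing
$\idealM_G$ contains every complex. Necessity now follows from
(\ref{eq:prime}).
\end{proof}

\section{Examples and comparison} \label{sec:examples}

Our first two examples concern the hypotheses of Theorem~\ref{thm:main}.

\begin{example} \label{ex:unused}
Suppose that we regard $A \leftrightarrows B$ as a network on three
species $A,B,C$, against our convention. The graph is strongly connected,
and $\{C\}$ is a minimal siphon. Yet the only minimal prime of
$\idealM_G$ is $\langle A,B \rangle$. So case (iii) requires that all
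species occur. \qed
\end{example}

\begin{example}
The futile cycle of \cite[Example~1.3]{SS} is the network
\[ S_0E ~\leftrightarrows~ X ~\rightarrow~ PE~, \qquad
   PF ~\leftrightarrows~ Y ~\rightarrow~ S_0F~. \]
Neither component is strongly connected. However, its minimal siphons
$\{E,X\}$, $\{F,Y\}$, and $\{P,S_0,X,Y\}$ are all traps, so
Proposition~\ref{prop:sharp} lets us compute them from $\idealJ_G$.
In Example~\ref{ex:MM}, by contrast, the minimal siphon $\{S,X\}$ is not
a trap, and $\idealJ_G$ misses it. \qed
\end{example}

The next two examples concern the passage to varieties and the comparison
of radicals. In the arXiv version of \cite{SS}, each of these steps uses
an intermediate claim that needs a correction. The theorem is unaffected,
but a complete proof along those lines is longer than the printed one.

\begin{example}
The passage to varieties uses the claim that the $0$-$1$ vector with zero
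set $Z(\idealP)$ lies on the variety of the minimal prime $\idealP$. For
the network $A^2 \leftrightarrows B^2$, $\,C \leftrightarrows D$, the
primes containing $\idealT_G$ are those containing $A^2-B^2$ and $C-D$.
Since $ABCD=0$ in $R$, the minimal ones are
\[ \langle A,~B,~C-D \rangle~, \quad
   \langle A-B,~C,~D \rangle~, \quad
   \langle A+B,~C,~D \rangle~. \]
The last of these gives the vector $(1,1,0,0)$, where $A+B$ does not
vanish. One can repair the step by choosing a general complex point of
the variety, using the Nullstellensatz. Our step (a) works inside
$\idealP$ and needs no point. \qed
\end{example}

\begin{example}
The comparison of radicals uses the claim that, in case (ii), the ideal
$\idealT_G$ contains both $m(m'-m)$ and $m'(m-m')$ for each reaction. For
the cycle $A \rightarrow B \rightarrow C \rightarrow A$, the quadratic
forms in $\idealT_G$ are spanned by
\[ AB-A^2~, \quad BC-B^2~, \quad CA-C^2~, \]
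and $AB-B^2$ is not in this span. It does lie in the radical, by a further
argument that goes around the cycle. Our proof needs only the evident
inclusion $\idealT_G \subseteq \idealJ_G$. \qed
\end{example}

\section{Conclusion}

The theorem of Shiu and Sturmfels rests on two observations: the variables
in a prime containing the ideal form a siphon, and each siphon arises in
this way from the kernel of a substitution. The statement about minimal
siphons and minimal primes follows because $\idealP \mapsto Z(\idealP)$
preserves inclusions. The inequality in step (b) compares only the values
$0$ and $1$, so the proof remains valid when $\Q$ is replaced by any
field. In particular, minimal siphons may be computed from minimal primes
over the field with two elements.

\end{document}
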